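\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The smallest singular value of random rectangular Toeplitz and circulant matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bX$ be a $p\times n$ Toeplitz or circulant matrix generated by independent standard normal variables, and let $p/n\to c\in(0,1]$. Onatski and Kargin proved that the smallest eigenvalue of $\frac1n\bX\bX^\top$ is $o_{\mathrm P}(\exp\{-\beta\log^{1/3}p\})$ for some $\beta>0$. We give an elementary proof, about one page long, of the stronger bound $\exp\{-\frac13\sqrt{c\log p}\}$. A separate short argument shows that, for circulant matrices with $c<1$, only the constant in this exponent can be improved. In that case the rate of convergence is therefore not polynomial.
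\end{abstract}

\section{Introduction}

Let $(x_j)_{j\in\mathbb Z}$ be independent $\mathcal N(0,1)$ variables and let $p\le n$. We study the Toeplitz matrix
\begin{equation}\label{toeplitz}
\bX=\left(x_{j-i}\right)_{0\le i<p,\ 0\le j<n}
\end{equation}
and the rectangular circulant matrix
\begin{equation}\label{circulant}
\bX=\left(x_{(j-i)\bmod n}\right)_{0\le i<p,\ 0\le j<n}.
\end{equation}
In either case, write $\lambda_p$ for the smallest eigenvalue of $\bS:=\frac1n\bX\bX^\top$. In the language of time series, $\bS$ is a matrix of ordinary or circular sample autocovariances of white noise. It has to be inverted when an autoregression of order $p$ is fitted, and $1/\lambda_p$ is the norm of the inverse.

If all entries of $\bX$ were independent and $c<1$, then $\lambda_p$ would have the positive limit $(1-\sqrt c)^2$ \citep{silverstein}. \citet{ok} discovered that the matrices \eqref{toeplitz} and \eqref{circulant} behave differently.\footnote{All our references to that paper, including theorem numbers, are to its arXiv version.} Their main result (their Theorem 1) says that, whenever $p/n\to c\in(0,1]$, there is a $\beta>0$ for which
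\begin{equation}\label{ok rate}
\lambda_p=o_{\mathrm P}\left(\exp\{-\beta\log^{1/3}p\}\right).
\end{equation}

This paper gives a short proof of \eqref{ok rate}, which also raises the power $1/3$ to $1/2$. We keep the framework of Onatski and Kargin: reduce to the circulant case, bound $\lambda_p$ by a weighted average of the periodogram, and try a localized weight at many separated frequencies. They construct the weight from a truncated periodized Gaussian. Its analysis requires Poisson summation, estimates of the truncation error, the small-ball bounds of \citet{mwz}, asymptotics for two series, and sub-gamma concentration inequalities.

Two changes remove all of these ingredients. First, our weight is a power of a geometric sum. It is already a polynomial, so there is nothing to truncate, and its tail is bounded in two lines. Second, we never study the distribution of a weighted sum. We look for a block of frequencies on which \emph{every} periodogram ordinate is small, and the probability of this event is a product. For circulant matrices with $c<1$, we show that this crude approach loses at most a constant factor in the exponent.

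The related literature falls into three groups. The first concerns the spectra of random Toeplitz and circulant matrices. Limiting spectral distributions are studied in \citet{bdj} and \citet{bgs}, and norms in \citet{sv} and \citet{onatski}. \citet{bm} treat the smallest singular value of square circulant matrices. We know of no earlier proof of \eqref{ok rate} other than the original one.

The second group deals with the conditioning of Fourier and Vandermonde matrices, and it supplies our polynomials. Our weight is a power of the Fej\'er kernel, known in approximation theory as a generalized Jackson kernel \citep[ch.~7]{dl}. \citet[sec.~3]{moitra} used such powers to exhibit exponentially small singular values. The Gaussian vector of Onatski and Kargin comes from later work on that problem by \citet{barnett}. For our lower bound on $\lambda_p$, we multiply a decaying kernel by a dilated Lagrange polynomial, a construction used by \citet{ll} and \citet[Lemma 3.2]{kn}.

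The third group is the theory of Lifshitz tails for random operators; see \citet{pf}. It is standard there to produce a low eigenvalue by placing a trial function in a rare region where the potential is uniformly small. For us, the periodogram plays the part of the potential.

Section \ref{sec: main} states the results, sets up the notation and outlines the arguments. Section \ref{sec: details} gives the proofs, and Section \ref{sec: conclusion} lists some open questions. The Appendix proves an interpolation lemma that is needed only for the lower bound.

\section{Main results and proof outlines}\label{sec: main}

Throughout, $n=n(p)\ge p$. Following \citet{ok}, we write $p,n\to_c\infty$ when $p\to\infty$ and $p/n\to c$. Put
\[
\epsilon_p:=\exp\left\{-\tfrac13\sqrt{c\log p}\right\}.
\]

\begin{theorem}\label{thm: main}
Let $p,n\to_c\infty$ with $c\in(0,1]$, and let $\bX$ be given by \eqref{toeplitz} or \eqref{circulant}. Then, for all sufficiently large $p$,
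\[
\Pr(\lambda_p>\epsilon_p)\le 2p^{-2}.
\]
\end{theorem}

Since $\log^{1/3}p=o(\sqrt{\log p})$, the theorem implies \eqref{ok rate} for \emph{every} $\beta>0$. By the Borel--Cantelli lemma, it also gives $\lambda_p\to0$ almost surely. The next result adds a rate to the convergence of moments in Theorem 2 of \citet{ok}.

\begin{theorem}\label{thm: moments}
In the setting of Theorem \ref{thm: main}, fix $\kappa\ge1$. Then $\E\lambda_p^\kappa\le2\epsilon_p^\kappa$ for all sufficiently large $p$.
\end{theorem}

Our last theorem shows that $\sqrt{\log p}$ is the right order in the circulant case. It plays no role in the proofs of the first two.

\begin{theorem}\label{thm: lower}
Let $p,n\to_c\infty$ with $c\in(0,1)$, and let $\bX$ be given by \eqref{circulant}. There is a constant $C$, depending only on $c$, such that
\[
\Pr\left(\lambda_p\ge\exp\{-C\sqrt{\log p}\}\right)\to1.
\]
\end{theorem}

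For $c<1$, this improves on the polynomial bounds in Theorems 3 and 4 of \citet{ok}. For circulant matrices, it also rules out the polynomial rate that their simulations suggested. The condition $c<1$ cannot be dropped: when $p=n$, formula \eqref{rayleigh} below shows that $\lambda_p$ is the least periodogram ordinate, which has order $1/n$.\vspace{2mm}

\textbf{Proof outlines.} We first record three elementary facts, numbered \eqref{law}--\eqref{tail}. Let $\bX$ be the circulant matrix \eqref{circulant} and let $\omega:=e^{2\pi\mathrm i/n}$. Frequencies $s$ are residues modulo $n$, represented by the integers in $(-n/2,n/2]$. The Fourier transform and the periodogram of $\bx:=(x_0,\dots,x_{n-1})^\top$ are
\[
y_s:=\frac1{\sqrt n}\sum_{j=0}^{n-1}x_j\omega^{js},\qquad \xi_s:=|y_s|^2=\xi_{-s}.
\]
The coordinates of $\bx$ in the real orthonormal Fourier basis are independent standard normals. Hence the $\xi_s$ with $0\le s\le n/2$ are independent, and
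\begin{equation}\label{law}
\xi_s\sim\mathrm{Exp}(1)\quad\text{for }0<s<n/2,\qquad \xi_s\sim\chi^2(1)\quad\text{for }s\in\{0,n/2\}.
\end{equation}

Next, identify $\bu\in\mathbb C^p$ with the polynomial $P(z)=\sum_{j=0}^{p-1}u_jz^j$. The vector $\bX^\top\bu$ is the cyclic convolution of $\bx$ and $\bu$, so its Fourier transform has entries $y_sP(\omega^s)$. Parseval's identity gives $\|\bX^\top\bu\|^2=\sum_s\xi_s|P(\omega^s)|^2$ and $n\|\bu\|^2=\sum_s|P(\omega^s)|^2$. Therefore
\begin{equation}\label{rayleigh}
\lambda_p=\min_{P\ne0,\ \deg P<p}\ \frac{\sum_s\xi_s|P(\omega^s)|^2}{\sum_s|P(\omega^s)|^2}.
\end{equation}

Finally, for an integer $1\le m\le n$, let
\[
D(z):=\frac{1+z+\dots+z^{m-1}}{m},\qquad L:=\frac nm.
\]
Then $D(1)=1$, and $\sum_s|D(\omega^s)|^2=L$ by Parseval's identity. Summing the geometric series and using $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, we get
\[
|D(\omega^s)|\le\frac1{m|\sin(\pi s/n)|}\le\frac L{2|s|}<\frac12\qquad\text{for }L<|s|\le n/2.
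\]
Consequently, for every $r\ge2$,
\begin{equation}\label{tail}
\sum_{|s|>L}|D(\omega^s)|^r\le2^{2-r}\sum_s|D(\omega^s)|^2=2^{2-r}L.
\end{equation}

\textbf{About Theorem \ref{thm: main}:} With $m\approx p/k$, the polynomial $D^k$ is admissible in \eqref{rayleigh}. By \eqref{tail}, its weight outside a block of about $2k/c$ frequencies is exponentially small in $k$. All ordinates in a given block are below $e^{-k}$ with probability roughly $e^{-2k^2/c}$. There are $n^{1-o(1)}$ disjoint blocks to try, so $k$ can be as large as a multiple of $\sqrt{\log n}$.\vspace{1mm}

\textbf{About Theorem \ref{thm: moments}:} On the exceptional event of Theorem \ref{thm: main}, it is enough to bound $\lambda_p$ by a diagonal entry of $\bS$.\vspace{1mm}

\textbf{About Theorem \ref{thm: lower}:} With high probability, no short block contains many very small ordinates. When $c<1$, the values $P(\omega^s)$ are redundant, and we can recover each of them without using the nearby frequencies at which $\xi_s$ is very small. So no admissible $P$ can be too concentrated on those frequencies.

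\section{Proof details}\label{sec: details}

In this section, $p$ is assumed to be sufficiently large.

\subsection{Proof details for Theorem \ref{thm: main}}

Suppose first that $\bX$ is circulant. Take
\[
k:=\left\lceil\tfrac12\sqrt{c\log n}\right\rceil,\qquad m:=\lceil p/k\rceil,\qquad\text{so that}\qquad L=n/m=(1+o(1))\,k/c.
\]

\textbf{Step 1: a deterministic bound.} For any frequency $t$, the polynomial $P(z)=D(\omega^{-t}z)^k$ has degree $k(m-1)<p$. Insert it in \eqref{rayleigh} and split the numerator at $|s|=L$. The denominator is at least $|D(1)|^{2k}=1$, so \eqref{tail} with $r=2k$ gives
\begin{equation}\label{key}
\lambda_p\le\frac{\sum_s\xi_{t+s}|D(\omega^s)|^{2k}}{\sum_s|D(\omega^s)|^{2k}}\le\max_{|s|\le L}\xi_{t+s}+4^{1-k}L\max_s\xi_s.
\end{equation}

\textbf{Step 2: choosing $t$.} The range $0<s<n/2$ contains $K=n^{1-o(1)}$ disjoint blocks of $2\lfloor L\rfloor+1$ consecutive integers. Call a block good if $\xi_s\le e^{-k}$ throughout it. The $\mathrm{Exp}(1)$ density is at least $e^{-1}$ on $[0,1]$. So, by \eqref{law}, the blocks are good independently, each with probability at least
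\[
q:=e^{-(k+1)(2L+1)}=n^{-1/2+o(1)}.
\]
The probability that no block is good is thus at most $e^{-qK}\le n^{-2}$. Also, both laws in \eqref{law} are stochastically dominated by $\chi^2(2)$, whose tail is $e^{-x/2}$. A union bound gives $\Pr(\max_s\xi_s>6\log n)\le n^{-2}$.

Outside these two events, apply \eqref{key} with $t$ at the center of a good block. Since $L\log n=O(k^3)$ and $4>e$, we find that, with probability at least $1-2p^{-2}$,
\begin{equation}\label{circulant bound}
\lambda_p\le e^{-k}+24\cdot4^{-k}L\log n\le2e^{-k}\le2\exp\left\{-\tfrac12\sqrt{c\log p}\right\}.
\end{equation}
The right-hand side is below $\epsilon_p$, which settles the circulant case.\vspace{2mm}

\textbf{Step 3: the Toeplitz case.} The matrix \eqref{toeplitz} consists of the first $n$ columns of the $p\times(n+p)$ circulant matrix $\bX'$ with first row $(x_0,\dots,x_{n-1},x_{-p},\dots,x_{-1})$. As quadratic forms, therefore, $\frac1n\bX\bX^\top\le\frac2{n+p}\bX'\bX'^\top$. Apply \eqref{circulant bound} to $\bX'$, whose aspect ratio tends to $c/(1+c)\ge c/2$. With probability at least $1-2p^{-2}$, we obtain $\lambda_p\le4\exp\{-\sqrt{(c/8)\log p}\}$. This is below $\epsilon_p$ because $\sqrt8<3$. \qed

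\subsection{Proof details for Theorem \ref{thm: moments}}

In both cases, $\lambda_p$ is at most the first diagonal entry of $\bS$, which is $\frac1n\sum_{j=0}^{n-1}x_j^2$. Hence $\E\lambda_p^{2\kappa}\le\E|x_0|^{4\kappa}$ by Jensen's inequality. The Cauchy--Schwarz inequality and Theorem \ref{thm: main} now give
\[
\E\lambda_p^\kappa\le\epsilon_p^\kappa+\left(\E|x_0|^{4\kappa}\,\Pr(\lambda_p>\epsilon_p)\right)^{1/2}=\epsilon_p^\kappa+O(1/p),
\]
and $1/p=o(\epsilon_p^\kappa)$. \qed

\subsection{Proof details for Theorem \ref{thm: lower}}

We use the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem: zeros}
Let $h,k$ be positive integers with $L:=n/(2h)\ge k$. Let $B$ be a set of at most $k$ integers $b$, each satisfying $0<|b|\le L$. Then there is a polynomial $R$ of degree at most $kh$ such that $R(1)=1$, $R(\omega^b)=0$ for all $b\in B$, and $|R(z)|\le(e^2L/k)^k$ for $|z|=1$.
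\end{lemma}

Fix an integer $a\ge2$ so large that $(a+1)/a^2<1-c$ and $2^a\ge30a^2$. This time, take
\[
k:=\left\lceil\sqrt{\log n}\right\rceil,\qquad h:=\left\lfloor\frac n{2a^2k}\right\rfloor,\qquad m:=2h,\qquad H:=(15a^2)^k.
\]
Then $L=n/m$ lies between $a^2k$ and $2a^2k$, and so
\begin{equation}\label{H}
(e^2L/k)^k\le H\le2^{(a-1)k}.
\end{equation}

\textbf{Step 1: very small ordinates are sparse.} Call a frequency $s$ low if $\xi_s\le e^{-8k}$. Under either law in \eqref{law}, this has probability at most $e^{-4k}$. Among any $k$ distinct frequencies, at least $k/2$ have distinct absolute values, and hence independent ordinates. So the probability that some block $\{t+s:|s|\le L\}$ contains $k$ low frequencies is at most
\[
n(2L+1)^ke^{-2k^2}\le\left((2L+1)e^{-k}\right)^k\to0.
\]
From now on, assume that every such block contains fewer than $k$ low frequencies.\vspace{2mm}

\textbf{Step 2: recovering the values of $P$.} Let $\deg P<p$ and write $P_s:=P(\omega^s)$. Fix a frequency $t$. Let $R$ be the polynomial that Lemma \ref{lem: zeros} provides for
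\[
B:=\{b:0<|b|\le L,\ t+b\text{ is low}\},
\]
and put $Q:=RD^{ak}$. Then $\deg Q\le(a+1)km\le(a+1)n/a^2<n-p$. The polynomial $zQ(z)P(\omega^tz)$ thus has degree below $n$ and no constant term, so its sum over the $n$-th roots of unity vanishes. As $Q(1)=1$, this says that
\[
P_t=-\sum_{s\ne0}\omega^sQ(\omega^s)P_{t+s}.
\]
The terms with $s\in B$ are zero. For the other $s$ with $0<|s|\le L$, we have $1\le e^{4k}|y_{t+s}|$. Moreover, $|Q|\le H|D|^{ak}\le H$ on the unit circle. It follows that
\[
|P_t|\le He^{4k}\sum_{|s|\le L}|y_{t+s}P_{t+s}|+H\sum_{|s|>L}|D(\omega^s)|^{ak}\,|P_{t+s}|.
\]
The coefficients in this inequality do not depend on $t$. Let $\bP$ and $\by\odot\bP$ be the vectors with entries $P_t$ and $y_tP_t$. Take Euclidean norms in $t$, and use the triangle inequality together with \eqref{tail} and \eqref{H}. This yields
\[
\|\bP\|\le(2L+1)He^{4k}\,\|\by\odot\bP\|+2^{2-k}L\,\|\bP\|.
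\]
Since $2^{2-k}L\le1/2$, the last term can be absorbed into the left-hand side. By \eqref{rayleigh},
\[
\lambda_p\ge\left(2(2L+1)He^{4k}\right)^{-2}\ge\exp\{-C\sqrt{\log p}\},
\]
where $C$ depends only on $a$, and hence only on $c$. \qed

\section{Conclusion}\label{sec: conclusion}

The theorem of Onatski and Kargin follows, with a better rate, from inequality \eqref{key} and the existence of one long run of small periodogram ordinates. For circulant matrices with $c<1$, Theorems \ref{thm: main} and \ref{thm: lower} together show that $\log(1/\lambda_p)$ has exact order $\sqrt{\log p}$, with probability tending to one.

We have not optimized the constants, and we do not know whether $\log(1/\lambda_p)/\sqrt{\log p}$ converges. Our proof of Theorem \ref{thm: lower} does not cover Toeplitz matrices, because the circulant embedding gives an inequality in one direction only. Non-Gaussian entries would also need a further argument, since their periodogram ordinates are in general dependent.

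\appendix
\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem: zeros}}

The polynomial
\[
R(z):=\prod_{b\in B}\frac{z^h-\omega^{bh}}{1-\omega^{bh}}
\]
is well defined, because $|1-\omega^{bh}|=2\left|\sin\frac{\pi b}{2L}\right|\ge2|b|/L>0$. It has the required degree and values. For $|z|=1$, each numerator has modulus at most $2$. Since $L\ge k\ge|B|$, and $k/|b|\ge1$ exactly when $|b|\le k$, we obtain
\[
|R(z)|\le\prod_{b\in B}\frac L{|b|}\le\left(\frac Lk\right)^k\prod_{0<|b|\le k}\frac k{|b|}=\left(\frac Lk\right)^k\left(\frac{k^k}{k!}\right)^2.
\]
The lemma follows from $k^k/k!\le e^k$. \qed

\end{document}
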